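\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand*{\tS}{\widetilde{S}}
\newcommand*{\tP}{\widetilde{P}}
\newcommand*{\tU}{\widetilde{U}}
\newcommand*{\cN}{\mathcal{N}}
\begin{document}

\title{Large-field inflation from a dynamically broken {\it shift-symmetry}:\\
a centrifugal attractor in supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact {\it shift-symmetry} can be broken dynamically in supergravity, but the simplest such model gives a cosine potential with a sub-Planckian decay constant. Models that enlarge the decay constant by winding assume that the inflaton follows a static valley. For the canonical K\"ahler potential of phase-locked inflation, we show that this valley is unstable once the slow-roll parameter $\epsilon$ exceeds three times the sum of the squared vacuum expectation values (VEVs). We then construct a model in which the instability leads to an attractor. The supergravity factor $e^K$ supplies a centripetal force, and the symmetry-breaking field rotates at the rate $\sqrt3H$ with squared radius $\epsilon/3$. The duration of inflation is set by a winding number and does not depend on the breaking scale. The model has a power-law potential and a super-Planckian path, while all fields and mass parameters are sub-Planckian. An explicit example predicts $n_s\simeq0.972$ and $r\simeq0.011$, in agreement with current data.
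\end{abstract}

\maketitle

\section{Introduction}

The cosmic microwave background (CMB) data of Planck, ACT, SPT and BICEP/Keck constrain the scalar spectral index and the tensor-to-scalar ratio to be~\cite{Balkenhol}
\begin{equation}
 n_s=0.9682\pm0.0032\ \ (68\%\,{\rm CL}),\qquad r<0.034\ \ (95\%\,{\rm CL}).
 \label{data}
\end{equation}
Adding the DESI baryon acoustic oscillation data moves the index to $n_s=0.9728\pm0.0029$. A signal $r\sim10^{-2}$ would be within reach of the coming experiments. By the Lyth bound~\cite{Lyth}, it would require an inflaton path longer than the reduced Planck mass, which we set to $M_p=1$.

In supergravity (SUGRA), such a path is obstructed by the factor $e^K$ in the scalar potential. The usual remedy is a {\it shift-symmetry} of the K\"ahler potential that is broken by hand in the superpotential~\cite{KYY}. Mazumdar, Noumi and Yamaguchi~\cite{MNY} showed that the symmetry can instead be exact, and be broken dynamically by VEVs of size $\mu$. Their inflaton potential is a cosine with decay constant $f\lesssim\mu$, so it cannot support large-field inflation for $\mu<1$. They left open both a super-Planckian excursion and a power-law potential.

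A large decay constant has been obtained in other ways. These include gaugino condensates of large rank~\cite{LLN1}, phase locking~\cite{HI}, its iterated form known as the clockwork~\cite{clockwork}, and helical potentials~\cite{LLN2}. In the last three, the inflaton winds many times around a circle whose radius is taken to be static. In their basic form these models reproduce natural or quadratic inflation, which the data now disfavor.

Our purpose is to solve the problem left open in Ref.~\cite{MNY}, by a mechanism that does not need a large decay constant in the vacuum. The main results are the following.
\begin{itemize}
\item The static valley of supersymmetric phase locking with a canonical K\"ahler potential is unstable for $\epsilon>3\sum_i|\langle\phi_i\rangle|^2$. The smaller the VEVs, the earlier the single-field description fails.

\item We extend the model of Ref.~\cite{MNY} by renormalizable couplings, keeping its exact gauged {\it shift-symmetry} and its exponential $e^{\Phi/M}$. For $\epsilon>6\mu^2$ the symmetry-breaking field $S$, with phase $\theta$, approaches an attractor on which
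\begin{equation}
 |\dot\theta|=\sqrt3\,H,\qquad |S|^2+|\tS|^2=\frac{\epsilon}{3},
\end{equation}
whatever the value of $\mu$.

\item For $V\propto\theta^p$ and $6\mu^2\ll\epsilon$, at $\cN$ e-folds before the end of inflation,
\begin{equation}
 n_s\simeq1-\frac{1+p}{\cN},\qquad r\simeq\frac{8p}{6.5\,\cN}.
 \label{main}
\end{equation}
Our model has $p=1/2$ and agrees with the data. Its symmetries forbid all rapidly oscillating K\"ahler corrections of degree less than four.
\end{itemize}

Several ingredients are known. Inflation on a circular orbit supported by the centrifugal force was proposed by Yang~\cite{Yang}. The instability above is a case of geometrical destabilization~\cite{RPT}, and the phase that follows it is of the sidetracked type~\cite{sidetracked,CRS}. The reduction of $r$ by a turn was studied in Refs.~\cite{AAW,An}, and we use the exact spectrum of Ref.~\cite{HMPS}. In those works the radial mass is a free input, and a survey of SUGRA models found strongly turning trajectories to be rare~\cite{Aragam}. What is new here, to our knowledge, is that $e^K$ itself produces such a trajectory and fixes its turn rate, together with a complete model in which this happens.

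In Sec.~II we explain why the inflaton must wind and derive the instability. Section~III presents the model and the breaking of the {\it shift-symmetry}. We derive the inflationary potential and the attractor in Sec.~IV, and the predictions and their corrections in Sec.~V. Section~VI contains our conclusions.

\section{A brief discussion on {\it shift-symmetry} and winding}

An exact {\it shift-symmetry} of a field $\Phi$ can always be used to set ${\rm Im}\,\Phi=0$. If all the remaining fields are sub-Planckian, a super-Planckian path has to wind many times. The potential of Ref.~\cite{MNY} repeats itself after at most one turn of $S$, and this is why that model falls short.

Winding models reduce at low energies to one modulus $z=x+i\theta$ and a stabilizer $X$, with
\begin{equation}
 K_{\rm eff}=K(x)+|X|^2-\xi|X|^4,\qquad W_{\rm eff}=X\,h(z),
 \label{eff}
\end{equation}
where $h$ varies little over one turn. At $X=0$ the homogeneous Lagrangian is
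\begin{equation}
 {\cal L}=G\,(\dot x^2+\dot\theta^2)-V,\qquad G=\tfrac14K_{xx},\qquad V=e^{K}|h|^2 ,
\end{equation}
where subscripts denote derivatives. Expanding the SUGRA potential in $X$ gives
\begin{equation}
 m_X^2=4\xi V+e^KG^{-1}\left|h_z+\tfrac12K_xh\right|^2\geq4\xi V\simeq12\,\xi H^2 .
\end{equation}
We take $\xi\geq1/4$, so that $X$ stays at the origin, as usual~\cite{KLR}.

Let a prime denote the derivative with respect to the number of e-folds $N$. We define the angular momentum $\ell$, the canonical radial coordinate $s$ and the slope $\gamma$ by
\begin{equation}
 \ell=-G\theta',\qquad ds=\sqrt{2G}\,dx,\qquad \gamma=\partial_\theta\ln V .
\end{equation}
The Einstein equations give $\epsilon=G(x'^2+\theta'^2)$ and $V=(3-\epsilon)H^2$. The field equations are then, exactly,
\begin{eqnarray}
 \ell'&=&-(3-\epsilon)\left(\ell-\tfrac12\gamma\right),\label{eoml}\\
 s''+(3-\epsilon)s'&=&-(3-\epsilon)\,\partial_s\ln V-\ell^2\,\partial_sG^{-1}.\label{eoms}
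\end{eqnarray}

In supersymmetric phase locking~\cite{HI}, the modulus lives in canonical pairs of fields $v_ie^{\pm w_iz}$. Hence
\begin{equation}
 K=2\sum_iv_i^2\cosh2w_ix,\qquad G=2\sum_iv_i^2w_i^2\cosh2w_ix ,
\end{equation}
and the static valley is $x=0$. There $\epsilon=\ell^2/G$ and $K_{xx}=4G$. Linearizing Eq.~(\ref{eoms}), and dropping slow-roll corrections to the first term, we find the radial mass
\begin{equation}
 \frac{m_s^2}{H^2}=\frac{3K_{xx}-\epsilon\,G_{xx}/G}{2G}
 =6-\epsilon\,\frac{\sum_iv_i^2w_i^4}{\left(\sum_iv_i^2w_i^2\right)^2}
 \leq6-\frac{2\epsilon}{K(0)} .
 \label{instab}
\end{equation}
The last step is the Cauchy--Schwarz inequality $(\sum v_i^2w_i^2)^2\leq\sum v_i^2\sum v_i^2w_i^4$.

The valley is therefore unstable for $\epsilon>3K(0)$, where $K(0)$ is the sum of the squared VEVs. This holds for any charges $w_i$, and so for any decay constant. For example, quadratic inflation has $\epsilon\simeq0.009$ on CMB scales, and its valley is already unstable there if $K(0)<0.003$.

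\section{Dynamical breaking of {\it shift-symmetry}}

We start from the superfields $\Phi,S,\tS,T,X$ of Ref.~\cite{MNY} and its gauged {\it shift-symmetry},
\begin{equation}
 \Phi\to\Phi+iM\delta,\qquad S\to e^{-i\delta}S,\qquad \tS\to e^{i\delta}\tS ,
 \label{shift}
\end{equation}
with $M<1$. All other fields are neutral, so the fermion spectrum is free of gauge anomalies. The symmetry is broken by
\begin{equation}
 W_B=\lambda T(S\tS-\mu^2).
\end{equation}
Instead of coupling $X$ directly to the invariants
\begin{equation}
 P_L\equiv Se^{\Phi/M},\qquad \tP_L\equiv\tS e^{-\Phi/M},
\end{equation}
we first take their square roots $L$ times. This is done by two ladders of the phase-locking type~\cite{HI,clockwork},
\begin{equation}
 W_L=\sum_{j=0}^{L-1}\left[U_j\left(P_j^2-m_jP_{j+1}\right)+\tU_j\left(\tP_j^2-m_j\tP_{j+1}\right)\right].
\end{equation}
We write $m_j=v_j^2/v_{j+1}$ with $v_L=\mu$, and define $q=2^L$. The inflaton potential comes from
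\begin{equation}
 W_I=Z_1\left(Y_1^2-P_0P_1+\tP_0\tP_1\right)+Z_0\left(Y_0^2-m_YY_1\right)+m_IXY_0 .
 \label{WI}
\end{equation}
The two further square roots in $W_I$ produce a fractional power.\footnote{Fractional powers from the F-term constraints of a strongly coupled sector were obtained in Ref.~\cite{HISY}.} The full theory is
\begin{equation}
 W=W_B+W_L+W_I,\qquad
 K=\tfrac12(\Phi+\Phi^*)^2+\sum_{\phi\neq\Phi}|\phi|^2-\xi|X|^4 .
\end{equation}

Besides Eq.~(\ref{shift}), the model has three symmetries.
\begin{itemize}
\item There is a $U(1)_R$ under which the driving fields $T,U_j,\tU_j,Z_0,Z_1,X$ have charge two and all other fields are neutral.

\item There is an exchange of tilded and untilded fields, with $\Phi\to-\Phi$, $Y_1\to iY_1$ and $Y_0\to e^{i\pi/4}Y_0$.

\item There is a discrete phase symmetry, which acts at fixed $\Phi$ for $0\leq j\leq L$ as
\begin{equation}
 P_j\to e^{2^ji\alpha}P_j,\quad \tP_j\to e^{2^ji\beta}\tP_j,\quad
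 Y_1\to e^{3i\alpha/2}Y_1,\quad Y_0\to e^{3i\alpha/4}Y_0,
 \label{discrete}
\end{equation}
where $3(\alpha-\beta)$ and $q(\alpha+\beta)$ are multiples of $2\pi$.
\end{itemize}
In the last two cases the driving fields take compensating phases.

By the $R$-symmetry, it is consistent to set all driving fields to zero. Let $C_a$ denote the coefficients in $W$ of the driving fields other than $X$. The scalar potential is then
\begin{equation}
 V=e^K\Bigl[\sum_a|C_a|^2+m_I^2|Y_0|^2\Bigr]
 +\frac{e^2}{2}\left(|\tS|^2-|S|^2+M(\Phi+\Phi^*)\right)^2 ,
 \label{V}
\end{equation}
with $e$ the gauge coupling. It vanishes at $P_j=\tP_j=v_j$, $Y_0=Y_1=0$, $|S|=|\tS|=\mu$. This is a supersymmetric Minkowski vacuum in which the {\it shift-symmetry} is broken.

The symmetry is broken at the end of an earlier stage of hybrid inflation~\cite{hybrid}, as in Ref.~\cite{MNY}. In this stage $T\neq0$, all other fields except ${\rm Im}\,\Phi$ vanish, and $V\simeq V_h\equiv\lambda^2\mu^4$. Every field other than $T$, ${\rm Im}\,\Phi$, $S$, $\tS$, $U\equiv U_{L-1}$ and $\tU\equiv\tU_{L-1}$ has a positive mass squared, from $W$ or from $e^K$. With $m\equiv m_{L-1}$ and $|T|\ll1$, the quadratic potential of the last four is
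\begin{eqnarray}
 V_2&=&|\lambda T\tS-mU|^2+|\lambda TS-m\tU|^2+V_h\left(|U|^2+|\tU|^2\right)\nonumber\\
 &&+\,(m^2+V_h)\left(|S|^2+|\tS|^2\right)-\lambda^2\mu^2\left(S\tS+{\rm c.c.}\right),
\end{eqnarray}
where the phase of $e^{\Phi/M}$ has been absorbed into $U$ and $\tU$. Minimizing over $U$ and $\tU$ shows that $V_2$ is positive for $|T|>T_c$, where
\begin{equation}
 T_c^2=\frac{(\lambda^2\mu^2-m^2-V_h)(m^2+V_h)}{\lambda^2V_h}.
\end{equation}
We take $\lambda^2\mu^2>m^2+V_h$ and $T_c\ll1$. There are then two regimes.
\begin{itemize}
\item \underline{$|T|>T_c$, {\it unbroken order parameters}}: The point $S=\tS=0$ is stable, and the potential is exactly independent of ${\rm Im}\,\Phi$.

\item \underline{$|T|<T_c$, {\it dynamical breaking}}: The fields $S$ and $\tS$ condense, and the ladders follow them. Each square root picks a sign, which selects the initial winding. We assume, as in Ref.~\cite{MNY}, that some Hubble patch ends up homogeneous with $T=0$.
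\end{itemize}

\section{Inflationary potential and the attractor}

For small $m_I$, the potential (\ref{V}) is dominated by the constraints $C_a=0$. Their solution is
\begin{equation}
 P_j=v_je^{w_jz},\qquad \tP_j=v_je^{-w_jz},\qquad w_j=2^{j-L},
\end{equation}
\begin{equation}
 Y_1^2=2v_0v_1\sinh\kappa z,\qquad Y_0^2=m_YY_1,\qquad \kappa=\frac{3}{q}.
\end{equation}
The other branches are images of this one under Eq.~(\ref{discrete}). Here $\theta={\rm Im}\,z$ is the unwound phase of $Se^{\Phi/M}$.

The Jacobian of the $C_a$ with respect to $(\tS,P_j,\tP_j,Y_1,Y_0)$ is triangular. Its diagonal entries are $\lambda S$, $2P_j$, $2\tP_j$, $2Y_1$ and $2Y_0$, which do not vanish away from the vacuum. These fields and their driving fields therefore have supersymmetric masses independent of $m_I$, whereas $H\propto m_I$. The vector multiplet, which eats one more chiral multiplet, is also heavy. For $m_I\to0$ only $z$ and $X$ remain, and Eq.~(\ref{eff}) applies with $h=m_IY_0$. The potential is
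\begin{equation}
 V=V_0\,e^{K}\left(\sin^2\kappa\theta+\sinh^2\kappa x\right)^{p/2},\qquad
 V_0=m_I^2m_Y\sqrt{2v_0v_1},\qquad p=\frac12 .
 \label{Veff}
\end{equation}
For $|x|\ll\theta\ll1/\kappa$ this is the power law $V\propto\theta^p$. We keep $p$ general, since omitting one or both of the roots in Eq.~(\ref{WI}) gives $p=1$ or $p=2$.

To find $K(x)$, put $|S|=\mu e^y$, so that ${\rm Re}\,\Phi=M(x-y)$. Define
\begin{equation}
 k\equiv|S|^2+|\tS|^2=2\mu^2\cosh2y .
\end{equation}
The fields $S,\tS,\Phi$ contribute $K_0=k+2M^2(x-y)^2$. The D-term condition is $\partial K_0/\partial y=0$, that is, $x=y+(\mu^2/M^2)\sinh2y$. It follows that
\begin{equation}
 \frac{dx}{dy}=1+\frac{k}{M^2},\qquad \frac{dK_0}{dx}=\frac{dk}{dy},\qquad
 G_0=\frac{k}{1+k/M^2}.
 \label{K0}
\end{equation}
The ladders add $2\sum_{j<L}v_j^2\cosh2w_jx$ to $K$, and the $Y$ fields add $|Y_0|^2+|Y_1|^2$.

We first treat the leading order, in which $\theta\gg1$, $\theta\gg|x|$, $k\ll M^2$, and the ladder and $Y$ contributions are neglected. All the corrections are evaluated in Sec.~V. At this order
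\begin{equation}
 K=G=k=2\mu^2\cosh2x,\qquad \partial_x\ln V=k_x,\qquad \gamma=p\kappa\cot\kappa\theta .
 \label{KG}
\end{equation}
The essential property is $K=G$. The same function controls the SUGRA potential and the inertia of the phase. For $\epsilon\ll1$, Eqs.~(\ref{eoml}) and (\ref{eoms}) become
\begin{equation}
 \ell'=-3\left(\ell-\tfrac12\gamma\right),\qquad
 s''+3s'=-\partial_s{\cal U},\qquad {\cal U}=3k+\frac{\ell^2}{k}.
 \label{reduced}
\end{equation}

The slope $\gamma$ changes only over many e-folds, so let us hold it fixed at a positive value. Then $\ell-\gamma/2$ decays as $e^{-3N}$. The function $E=s'^2/2+{\cal U}$ obeys
\begin{equation}
 E'=-3s'^2+\frac{2\ell\ell'}{k}.
\end{equation}
Since $k\geq2\mu^2$, the last term is integrable in $N$. Hence $E$ and $s$ are bounded, and $\int s'^2dN$ is finite. The higher derivatives of $s$ are bounded by Eq.~(\ref{reduced}), so $s'\to0$, $s''\to0$, and thus $\partial_s{\cal U}\to0$. Now
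\begin{equation}
 \partial_s{\cal U}=\left(3-\frac{\ell^2}{k^2}\right)k_s
\end{equation}
has at most three zeros, and every solution converges to one of them. There are two cases.
\begin{itemize}
\item \underline{$\gamma<4\sqrt3\mu^2$, {\it static valley}}: The only zero is $x=0$. There $|\theta'|=\gamma/(4\mu^2)<\sqrt3$ and $\epsilon=\gamma^2/(8\mu^2)<6\mu^2$. This is ordinary slow roll.

\item \underline{$\gamma>4\sqrt3\mu^2$, {\it centrifugal attractor}}: The point $x=0$ is a maximum of ${\cal U}$, in agreement with Eq.~(\ref{instab}). All solutions except the measure-zero set that ends on this maximum converge to one of two equivalent minima, $k=\ell/\sqrt3$. We choose the one with $x>0$. On it,
\begin{equation}
 \theta'=-\sqrt3,\qquad \epsilon=3k=\frac{\sqrt3}{2}\,\gamma .
 \label{attractor}
\end{equation}
\end{itemize}

The radial frequency at the minimum is given by
\begin{equation}
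 \omega^2\equiv\partial_s^2{\cal U}=\frac{3k_x^2}{k^2}=12\tanh^22x .
 \label{omega}
\end{equation}
For $\omega>3/2$, radial deviations decay as $e^{-3N/2}$, while $\gamma$ changes at the relative rate $O(1/\theta)$. Standard singular perturbation theory~\cite{Fenichel} then shows that the solution tracks Eq.~(\ref{attractor}) with relative error $O(1/\theta)$.

The scale $\mu$ has dropped out of Eq.~(\ref{attractor}). A steeper slope does not speed up the rotation. It pushes $|S|$ outward until the centrifugal force again balances the Hubble-induced mass. In both cases $|\theta'|\leq\sqrt3$, and on the attractor the number of remaining e-folds is
\begin{equation}
 \cN=\frac{\theta}{\sqrt3}.
\end{equation}
The potential reaches its maximum at $\theta=\pi/(2\kappa)$. Sixty e-folds are therefore available for $2^L>200$, or $L\geq8$, independently of $\mu$.\footnote{The condition $|x|\ll\theta$ restricts $\mu$ only logarithmically. At a given $H$, the decoupling of the heavy fields also bounds $\mu$ from below; see Sec.~V.} A static valley would instead need $\mu/\kappa\gtrsim1$.

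In the power-law regime $\epsilon=p/(2\cN)$, and the length of the path is
\begin{equation}
 \int\sqrt{2\epsilon}\;dN\simeq2\sqrt{p\,\cN}.
\end{equation}
This is super-Planckian, although the radius satisfies $|S|^2\leq\epsilon/3$. The only minima of Eq.~(\ref{Veff}) are the supersymmetric vacua, and inflation ends as $\theta$ approaches zero.

\section{Primordial perturbations and corrections}

On the attractor the field metric is $ds^2+g^2d\theta^2$, with $g=\sqrt{2k}$ and $g_s=\tanh2x$. Its Ricci scalar is $\mathbb{R}=-2g_{ss}/g$. The turn rate of the trajectory is
\begin{equation}
 \Omega=g_s|\dot\theta|=\sqrt3\,H\tanh2x=\tfrac12\,\omega H .
\end{equation}
The entropy mass is $m_\sigma^2=V_{;ss}+\epsilon H^2\mathbb{R}+3\Omega^2$~\cite{RPT}. Here $V_{;ss}=3H^2k_{ss}=3H^2(g_s^2+gg_{ss})$. Since $\epsilon=3g^2/2$, we also have $\epsilon H^2\mathbb{R}=-3H^2gg_{ss}$. The terms with $g_{ss}$ cancel, leaving
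\begin{equation}
 m_\sigma^2=4\Omega^2=\omega^2H^2 ,
\end{equation}
in agreement with Eq.~(\ref{omega}). The entropy mode thus decays outside the horizon.

The curvature perturbation $\zeta$ and the entropy perturbation $\sigma$ have the quadratic action
\begin{equation}
 \int d^4x\,a^3\left[\epsilon\Bigl(\dot\zeta-\frac{\omega H}{\sqrt{2\epsilon}}\,\sigma\Bigr)^2-\epsilon\frac{(\nabla\zeta)^2}{a^2}
 +\frac{\dot\sigma^2}{2}-\frac{(\nabla\sigma)^2}{2a^2}-\frac{m_\sigma^2\sigma^2}{2}\right].
\end{equation}
The mixing is too strong to be treated perturbatively. For constant coefficients, Bunch--Davies initial conditions and $m_\sigma>3H/2$, the late-time spectrum is given exactly by Eq.~(34) of Ref.~\cite{HMPS}:
\begin{equation}
 {\cal P}_\zeta=\frac{H^2}{8\pi^2\epsilon}\,R,\qquad
 R=\frac{\left|\Gamma\left(\frac34+\frac{i\nu}{2}\right)\right|^4}
 {\left|\Gamma\left(\frac34+\frac{i(\omega+\nu)}{2}\right)\right|^2\left|\Gamma\left(\frac34+\frac{i(\omega-\nu)}{2}\right)\right|^2},\qquad
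 \nu^2=\frac{m_\sigma^2}{H^2}-\frac94 .
\end{equation}
In our case $\nu^2=\omega^2-9/4$. We use Stirling's series for the two large arguments and the Taylor series for the small one. This gives $R=6.54$ at the limiting value $\omega=2\sqrt3$, and $R=6.56$ at $\omega=3.30$. In this range $R$ is effectively constant.

The tensor spectrum is unchanged, so $r=16\epsilon/R$ and $n_s-1=-2\epsilon-\epsilon'/\epsilon$. With $u\equiv\kappa\theta=\sqrt3\kappa\cN$, Eqs.~(\ref{KG}) and (\ref{attractor}) give
\begin{equation}
 n_s=1-\frac{u}{\cN}\left(p\cot u+\frac{1}{\sin u\cos u}\right),\qquad
 r=\frac{8p\,u\cot u}{R\,\cN}.
 \label{pred}
\end{equation}
For $u\ll1$ these reduce to Eq.~(\ref{main}). A single field with $V\propto\phi^{2p}$ has the same tilt, but its $r$ is larger by the factor $R$. For $p=1/2$ that model has $r\simeq0.07$ and is excluded.

As an example, we take
\begin{equation}
 L=10,\quad \mu=0.015,\quad v_j=\frac{\mu}{3}\,2^{(9-j)/4}\ \ (j\leq9),\quad m_Y=0.02,\quad M=e=\frac12,\quad\lambda=\xi=1 .
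\end{equation}
Then $T_c\simeq0.11$, and the valley becomes unstable at $\cN\simeq150$, long before the CMB scales leave the horizon. At $\cN=55$ we have
\begin{equation}
 u=0.279,\quad\epsilon=4.4\times10^{-3},\quad k=1.5\times10^{-3},\quad x=0.93,\quad\omega=3.30 .
\end{equation}
Equation~(\ref{pred}) yields
\begin{equation}
 (n_s,r)=(0.972,\ 0.011)\ \ {\rm for}\ \cN=55,\qquad
 (n_s,r)=(0.974,\ 0.010)\ \ {\rm for}\ \cN=60 .
\end{equation}
The first point lies $1.2\sigma$ from the index in Eq.~(\ref{data}), and $0.3\sigma$ from the value that includes DESI. The amplitude ${\cal P}_\zeta=2.1\times10^{-9}$ fixes $V=3.4\times10^{-10}$, $H=1.1\times10^{-5}$ and $m_I=1.0\times10^{-3}$. Between $\cN=55$ and $\cN=5$ the inflaton travels a distance of about $7M_p$, while $|S|$ grows only from $0.04$ to $0.13$.

We now check the approximations in this example, at $\cN=55$.
\begin{itemize}
\item \underline{\it Terms dropped in Eq.~(\ref{KG})}: A steady solution of Eq.~(\ref{eoms}) has $\theta'^2=(3-\epsilon)\,\partial_x\ln V/G_x$. Using Eqs.~(\ref{Veff}) and (\ref{K0}), we find to first order
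\begin{equation}
 \frac{\theta'^2}{3}-1=\frac{3k}{M^2}+\frac{p\kappa^2x}{k_x\sin^2u}
 +\frac{4}{k_x}\sum_{j<L}v_j^2w_j(1-w_j^2)\sinh2w_jx+O(1/\cN).
\end{equation}
The three terms are $0.018$, $0.019$ and $0.023$, so the rotation rate changes by $3\%$. The $Y$ terms in $K$ change $\gamma$ by a relative amount $O(|Y|^2)\sim10^{-3}$. We therefore estimate the uncertainty of Eq.~(\ref{pred}) to be of order $10^{-3}$ in $n_s$ and $10\%$ in $r$. The corrections grow toward the end of inflation, so that $\cN$ exceeds the true number of remaining e-folds by several units.

\item \underline{\it Heavy fields}: Along a ladder, $\delta C_j=P_j^2(2\,\delta\ln P_j-\delta\ln P_{j+1})$. The bidiagonal matrix with entries $2$ and $-1$ has no singular value below one. The ladder masses are thus at least of order $\min|P_j|^2/\max|P_j|\simeq4\times10^{-4}\simeq40H$, where both ladders are included.

Minimizing $\sum_a|C_a|^2+|h|^2$ over the $C_a$ at fixed $z$ gives
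\begin{equation}
 V\to\frac{V}{1+\Delta},\qquad \Delta=V\sum_a\left|\frac{\partial\ln h}{\partial C_a}\right|^2,\qquad
 |C_a|\simeq V\left|\frac{\partial\ln h}{\partial C_a}\right| .
\end{equation}
For the $Z_0$ and $Z_1$ constraints, the derivatives are $1/(2Y_0^2)$ and $1/(4Y_1^2)$. For the $j$-th link they are at most $3\cdot2^{-j}/(16|P_j|^2\sin u)$, and the $T$ constraint is negligible. This gives $\Delta\simeq2\times10^{-3}$. The largest relative violation of a constraint occurs in the top link of the tilded ladder, where $|C_j|/|\tP_j|^2\simeq5\times10^{-3}$. Both numbers grow roughly as $\cN^{-3/2}$ and stay below about $0.2$ down to $\cN=5$.

\item \underline{\it K\"ahler corrections}: We allow any invariant monomial in $K$, alone or multiplied by $|X|^2$, with a coefficient of order one. Powers of $e^{\pm\Phi/M}$ are not counted in its degree. Give $P_j$ the charge $a=2^j$ and $\tP_j$ the charge $b=2^j$, with opposite signs for the conjugates. A monomial without $Y$ fields is invariant under Eq.~(\ref{discrete}) only if
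\begin{equation}
 (a,b)=n_1(3,-3)+n_2(q,q),\qquad n_1,n_2\in\mathbb{Z}.
\end{equation}
It depends on $\theta$ as $e^{i(a-b)\theta/q}$. We claim that $n_1\neq0$ requires degree four or more.

Suppose that the degree is at most three. Then one ladder, say the tilded one, contributes at most one field. If it contributes none, then $a=2n_2q=6n_1$. Hence $|a|\geq6q$, which three fields cannot reach. If it contributes one, we may take $b=2^j$. Then $a=2n_2q-2^j$ comes from at most two fields, so $|a|\leq2q$. Also $a-b=2(n_2q-2^j)$ is a nonzero multiple of three. These conditions force $n_2=1$ and $j\leq L-2$, so that $7q/4\leq a<2q$. But two fields give either $a=2q$ or $a\leq3q/2$. This proves the claim.

The $Y$ fields do not change the conclusion. If their net powers are $y_0$ and $y_1$, invariance under $(\alpha,\beta)=(2\pi,0)$ requires $t=y_1/2+y_0/4$ to be an integer. They number at least $2|t|$, so they can be traded for $(P_0P_1)^t$ without raising the degree. A monomial of degree at most three that contains $P_0P_1$ or its conjugate cannot have $a=b$, so $t=0$.

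All fields are at most $\sqrt k$ in modulus. Each oscillating monomial therefore exerts a force of order $k^2$ or less. The forces in Eq.~(\ref{reduced}) are of order $k$, so the relative effect is $O(k)\sim10^{-3}$.

Among the terms that do not oscillate, only $c_S|X|^2(|S|^2+|\tS|^2)$ matters at leading order. It replaces $3k$ in ${\cal U}$ by $ck$, with $c=3(1-c_S)$. For $c>0$ of order one the attractor persists, with $\theta'=-\sqrt c$, $k=\epsilon/c$ and $\omega=2\sqrt c\,\tanh2x$. The power-law predictions keep their form with $\cN=\theta/\sqrt c$, and only the value of $R$ changes.
\end{itemize}

\section{Conclusions and discussions}

We have shown that a dynamically broken {\it shift-symmetry} in SUGRA can give large-field inflation with a power-law potential, using only sub-Planckian fields and mass parameters. This settles the two points left open in Ref.~\cite{MNY}. It also goes beyond the winding models built on a static valley, since Eq.~(\ref{instab}) shows that the canonical phase-locked valley is unstable for small VEVs.

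In our model the factor $e^K$ acts as a centripetal force and fixes the rotation rate to $\sqrt3H$. The effective decay constant is generated by the motion itself, and the duration of inflation depends only on the winding number. The same rotation enhances the scalar spectrum by a factor of about $6.5$. This makes the potential $\theta^{1/2}$ compatible with the data, with $r\simeq0.01$.

The analysis has limits. The predictions hold at leading order in $1/\cN$ and in the corrections listed in Sec.~V. In our example the heavy fields cease to decouple during the last few e-folds, and we have not followed this stage or reheating; both enter the predictions through $\cN$. We have assumed a homogeneous patch after the phase transition. We have controlled the K\"ahler corrections, but have taken the superpotential as written, relying on its non-renormalization.

We have also not computed the bispectrum. The cubic couplings are suppressed by $H/|S|$, so we expect $f_{\rm NL}$ of order unity. Since the mixing and the entropy mass are both fixed by SUGRA, its shape would provide a test of the mechanism that is independent of $n_s$ and $r$.

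\end{document}
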